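\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary*}{Corollary}

\newcommand{\IG}{{\bf G}}
\newcommand{\IC}{{\bf C}}
\newcommand{\IR}{{\bf R}}
\newcommand{\IQ}{{\bf Q}}
\newcommand{\IZ}{{\bf Z}}
\newcommand{\IQbar}{\overline{\bf Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hpr}{h_{\rm pr}}
\newcommand{\Sum}{\sideset{}{^*}\sum_{\sigma}}

\begin{document}
\title{A Note on Almost Divisible Points of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a curve over a number field in an algebraic torus of dimension
$N\ge3$ that lies in no proper algebraic subgroup. For all but finitely many
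algebraic points $x$ on $C$ and all large $n$ we show that $x^n$ not only
misses $C$, but that most of its conjugates are not even exponentially close to
it. If $N\ge4$ we bound the proximity at all places simultaneously. This is a
gcd estimate of Bugeaud-Corvaja-Zannier type which is uniform in $x$, and it
fails for $N=3$. Our results extend, with a power saving, to varieties of any
dimension and to moving targets.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a curve in $\IG_m^N$, where $N\ge3$, defined over a number field
$F$. A question of Levin \cite[Notes to Chapter 1]{Zannier} concerns the points
$x$ of $C$ with a power $x^n$, $n\ge2$, on $C$ or on a second curve. In this
paper we ask how close $x^n$ can come to $C$.

A \emph{coset} is a translate of a subtorus, a \emph{torsion coset} is such a
translate by a torsion point, and either is \emph{proper} if it differs from
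$\IG_m^N$. Bays and Habegger \cite[Theorem 1]{BH} proved that only finitely many
$x\in C(\IQbar)$ satisfy $x^n\in C$ for some $n\ge2$. They assumed that $C$ lies
in no proper torsion coset, and that some conjugate of $C$ meets the maximal
compact subgroup of $\IG_m^N(\IC)$ in a finite set.

Let $p$ be a prime or $\infty$, with $\IC_\infty=\IC$. For a point $y$ and a
subvariety $V$ of $\IG_m^N$ over $\IC_p$ we use the translation invariant
distance
\[
\dist(y,V)=\inf_{z\in V(\IC_p)}\max_i|y_i/z_i-1|_p .
\]
If $y$ and $V$ are defined over a number field $K$, then each
$\sigma:K\to\IC_p$ gives a point $\sigma(y)$ and a variety $V_\sigma$. Their
total proximity is
\begin{equation}\label{eq:hV}
h_V(y)=\frac1{[K:\IQ]}\sum_{p\le\infty}\ \sum_{\sigma:K\to\IC_p}
\log^+\frac1{\dist(\sigma(y),V_\sigma)} .
\end{equation}
It is infinite if $y\in V$. We write $h(x)$ for the largest absolute logarithmic
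Weil height of a coordinate of $x$, and $h^+(x)=1+h(x)$.

\begin{theorem}\label{thm:main}
Let $N\ge3$ and let $C\subset\IG_m^N$ be a geometrically irreducible closed
curve over a number field $F$ that lies in no proper torsion coset. Fix
$\epsilon\in(0,1)$ and $p\le\infty$. There are $n_0$ and a finite set $\Sigma$
such that the following hold for all $x\in C(\IQbar)\smallsetminus\Sigma$ and
all integers $n\ge n_0$.
\begin{enumerate}
\item[(i)] At most $\epsilon[F(x):\IQ]$ embeddings $\sigma:F(x)\to\IC_p$ satisfy
\[\dist(\sigma(x)^n,C_\sigma)<\exp(-\epsilon n h(x)).\]
\item[(ii)] If $N\ge4$, then $h_C(x^n)\le\epsilon nh(x)$.
\end{enumerate}
If $N=3$ and $C$ lies in no proper coset, then for small $\epsilon$ no choice of
$n_0$ and $\Sigma$ makes the inequality in {\rm(ii)} true.
\end{theorem}

If $x^n\in C$, then all distances vanish, and each fixed $n\ge2$ accounts for
only finitely many such $x$, cf.\ \cite[Section 7]{BH}. So (i) contains the
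theorem of Bays and Habegger without the hypothesis on the compact subgroup. We
do not claim this consequence as new. It follows from the Zilber-Pink
Conjecture, a proof of which was recently released by OpenAI \cite{OpenAI}.
Earlier, Boxall \cite{Boxall} had treated curves not defined over $\IQbar$, and
Barroero, Dill, and K\"uhne \cite{BDK} had settled the abelian analogue of
Levin's question by a height inequality. The Zilber-Pink Conjecture does not
address near misses, and we do not use it.

Part (ii) bounds a greatest common divisor. Indeed, if $V=\{(1,1)\}$ and
$y\notin V$ has integer coordinates, then $h_V(y)=\log\gcd(y_1-1,y_2-1)$. Bounds
of this kind are due to Bugeaud, Corvaja, and Zannier \cite{BCZ}, Corvaja and
Zannier \cite{CZ}, Levin \cite{Levin}, and, for moving targets, Grieve and Wang
\cite{GW}. They rest on the Subspace Theorem and concern a fixed finitely
generated group, thus one $x$ at a time. In Theorem \ref{thm:main} the degree
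and height of $x$ are unrestricted. The threshold $N=4$ agrees with the
dimension count over $\IZ$ that underlies the conjectures of Campagna and Dill
\cite{CD}.

Theorem \ref{thm:main} is derived from a quantitative result in any dimension.
The \emph{length} of a polynomial over $\IZ$ is the sum of the moduli of its
coefficients. Its \emph{size} is the maximum of its degree and the logarithm of
its length. For a point $x$ on a variety $X\subset\IG_m^N$ of positive
dimension, let $\omega(x)$ be the least size of a polynomial over $\IZ$ that
vanishes at $x$ but not on $X$. Points with bounded $\omega(x)$ are not Zariski
dense in $X$. Let $h(V)$ be the projective height of the Chow form of $V$. For
an integer $q\ge1$ we define $h_V(y;q)$ by replacing each term in (\ref{eq:hV})
with the minimum of that term and $\bigl|\log|q|_p\bigr|$.

\begin{theorem}\label{thm:sec}
Let $X\subset\IG_m^N$ be an irreducible closed subvariety over $\IQbar$ that
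lies in no proper coset, and let $\Delta\ge1$. There are $\Theta_0,\delta>0$
with the following property. Let $\Theta\ge\Theta_0$, let $x\in X(\IQbar)$ with
$\omega(x)\ge\Theta$, and let $n\ge\Theta$ be an integer. Let
$V\subset\IG_m^N$ be any irreducible closed subvariety over $\IQbar$ with
$\deg V\le\Delta$ and $h(V)\le n/\Theta$.
\begin{enumerate}
\item[(i)] If $\dim X+\dim V\le N-1$, then $x^n\notin V$. Moreover,
\begin{align*}
h_V(x^n)&\le\Theta^{-\delta}nh^+(x)+\Theta n,\\
h_V(x^n;q)&\le\Theta^{-\delta}(nh^+(x)+\log q)\quad\text{for all }q\ge1.
\end{align*}
\item[(ii)] If $\dim X+\dim V\le N-2$, then
$h_V(x^n)\le\Theta^{-\delta}nh^+(x)$.
\end{enumerate}
\end{theorem}

The variety $X$ may be degenerate, for instance a product of curves, and the
field of definition of $V$ is arbitrary. This leads to a statement with no
hypothesis beyond the dimension count.

\begin{corollary*}
Let $X,V\subset\IG_m^N$ be irreducible closed subvarieties over $\IQbar$ with
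$\dim X+\dim V\le N-2$ and let $\epsilon>0$. There are $n_0$ and finitely many
proper cosets such that $h_V(x^n)\le\epsilon nh(x)$ for all $n\ge n_0$ and all
$x\in X(\IQbar)$ outside these cosets.
\end{corollary*}

By Theorem \ref{thm:main} one cannot replace $N-2$ with $N-1$. The exponent
$\delta$ that we obtain is small, and we do not know its best value.

Our proof uses Thue's method and Wronskians, as do Amoroso, Masser, and Zannier
\cite{AMZ} in their work on bounded height. The principle that high vanishing of
an auxiliary function at $x$ bounds the degree of $x$ appears in \cite{BDK},
where it comes from Faltings's Product Theorem. The construction of an auxiliary
function vanishing along $V$ is easy. The main work is to show that it does not
vanish at $x^n$, and for this we reduce to a quantitative form of the Bogomolov
Conjecture.

Section 2 fixes notation and quotes two tools. Section 3 contains a zero
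estimate. In section 4 we attach a variety to the relations of small complexity
satisfied by $x^n$. Auxiliary polynomials are introduced in section 5 and their
non-vanishing is proved in section 6. The theorems follow in section 7.

\section{Notation}

Varieties are closed, irreducible, and defined over $\IQbar$ unless stated
otherwise. Degrees and Chow forms refer to $\IG_m^N\subset{\bf P}^N$. For
$m\in\IZ^N$ we set $z^m=z_1^{m_1}\cdots z_N^{m_N}$. We abbreviate the normalized
double sum in (\ref{eq:hV}) by $\sum^*_\sigma$, with $K$ large enough for the
data at hand. The projective height of a non-zero vector is
$\hpr(a)=\sum^*_\sigma\log\max_i|\sigma(a_i)|$, and that of a polynomial is the
height of its vector of coefficients. A root $\xi$ of a polynomial $P\ne0$
satisfies
\begin{equation}\label{eq:root}
h(\xi)\le\hpr(P)+\log2.
\end{equation}
We refer to \cite{BG} for basic facts on heights. We need Siegel's Lemma in a
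form that counts the rank of a system and not its equations.

\begin{lemma}\label{lem:siegel}
Consider linear forms over $\IQbar$ in $\nu$ variables, each of projective
height at most $H$, where $H\ge\log\nu$. Suppose that their common zeros in
$\IQ^\nu$ form a subspace $\cK$ of codimension $R\le\varrho\nu$ with
$\varrho\le1/2$. Then $\cK$ contains $a\in\IZ^\nu\smallsetminus\{0\}$ with
$\log\max_i|a_i|\le3\varrho H$.
\end{lemma}
\begin{proof}
By Galois descent, $\cK\otimes\IQbar$ is cut out by $R$ of the conjugates of the
forms. By Hadamard's inequality and duality, the lattice $\cK\cap\IZ^\nu$ has
logarithmic covolume at most $R(H+\frac12\log\nu)$. The theorem of Bombieri and
Vaaler \cite[Section 2.9]{BG} gives $a\neq0$ in this lattice for which
$(\nu-R)\log\max_i|a_i|$ does not exceed this number.
\end{proof}

The next result is a weak form of the lower bound for the essential minimum in
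\cite{AD}. See \cite{AV} for an explicit version.

\begin{theorem}[Amoroso-David]\label{thm:AD}
There is $c_0(N)>0$ such that, if $X\subsetneq\IG_m^N$ lies in no proper coset,
then the $x\in X(\IQbar)$ with $h(x)\le c_0(N)(\deg X)^{-2}$ are not Zariski
dense in $X$.
\end{theorem}

\section{A Wronskian Argument}

We begin with an elementary substitute for the Product Theorem.

\begin{lemma}\label{lem:mult}
Let $P\in\IZ[T_1,\ldots,T_d]$ be non-zero, vanish at $\xi\in\IQbar^d$ to order
$\mu\ge1$, and have size at most $\kappa\mu$. Then $\xi$ is a zero of a non-zero
polynomial over $\IZ$ of size $\ll_d\kappa^{2^d}$.
\end{lemma}
\begin{proof}
Comparing lengths with Mahler measures shows that the sizes of the irreducible
factors of $P$, taken with multiplicity, have sum at most $(d+2)\kappa\mu$. So
after multiplying $\kappa$ by $d+2$ we may assume that $P$ is irreducible. We
are done if $\mu\le d$, which is automatic for $d=1$.

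Otherwise $P$ has degree at least $\mu_0=\lceil\mu/d\rceil\ge2$ in some
variable, say $T_d$. The resultant of $P$ and $P'=\partial P/\partial T_d$ with
respect to $T_d$ is non-zero and has size at most $3(\kappa\mu)^2$. We claim
that it vanishes at $(\xi_1,\ldots,\xi_{d-1})$ to order at least
$\mu_0(\mu_0-1)\ge\mu^2/(2d^2)$. The lemma then follows by induction on $d$.

To prove the claim, move $\xi$ to the origin and restrict
$(T_1,\ldots,T_{d-1})$ to a line through the origin with parameter $s$. In the
Sylvester matrix multiply the row of $T_d^jP$ by $s^{\mu_0-1-j}$ and the row of
$T_d^jP'$ by $s^{\mu_0-j}$ whenever the exponent is positive. The column of
$T_d^j$ becomes divisible by $s^{2\mu_0-1-j}$, and it remains to count powers
of $s$.
\end{proof}

Let $X\subset\IG_m^N$ have dimension $d\ge1$ and be defined over
$F=\IQ(\vartheta)$, with $\vartheta$ an algebraic integer. In this section
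implied constants depend only on $X$. Let $f=(f_1,\ldots,f_N)$ be the coordinate
functions on $X$, ordered so that $t=(f_1,\ldots,f_d)$ is a transcendence basis.
Choose $\psi\in\IZ[f]$ with $F(X)=F(t,\psi)$ whose monic minimal polynomial
$\Psi$ over $F(t)$ has coefficients in $\IZ[\vartheta,t]$. Let $\Psi_i$ be the
minimal polynomial of $f_i$, scaled to have coefficients in the same ring. Fix a
non-zero $Q\in\IZ[t]$ such that
\[\cA=\IZ[\vartheta,t,\psi,1/Q]\]
contains $1/\Psi'(\psi)$ and all $f_i^{\pm1}$ and $1/\Psi_i'(f_i)$. This ring is
stable under the derivations $\partial/\partial t_j$. If $Q(x)\ne0$, then $X$ is
smooth at $x$ with local parameters $\tau=t-t(x)$. Taylor coefficients will
refer to these.

The size of $\phi\in\cA$ is the least size of a polynomial that expresses $\phi$
in the given generators. If it is at most an integer $S\ge1$, then reduction
modulo the monic equations of $\psi$ and $\vartheta$ gives
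\begin{equation}\label{eq:expand}
Q^S\phi=\sum_{|i|\ll S}\ \sum_{j<\deg\Psi}\phi_{ij}(\vartheta)\,t^i\psi^j ,
\end{equation}
where the $\phi_{ij}$ are polynomials over $\IZ$ of degree less than $[F:\IQ]$
and size $\ll S$. The functions $t^i\psi^j$ occurring here are linearly
independent over $\IQbar$, and there are $\ll S^d$ of them.

\begin{lemma}\label{lem:zero}
Let $\phi\ne0$ be a $\IQbar$-linear combination of $\rho$ elements of $\cA$ of
size at most $S$. If $Q(x)\ne0$ and $\phi$ vanishes at $x$ to order at least
$J\ge2\rho$, then $\omega(x)\ll(\rho^3S/J)^{2^d}$.
\end{lemma}
\begin{proof}
We may assume that the $\rho$ elements are linearly independent over $\IQbar$.
One of their generalized Wronskians $W\in\cA$, formed with derivatives of order
less than $\rho$, is non-zero. It has size at most an integer $S'\ll\rho^3S$. Up
to a non-zero constant factor, $W$ is unchanged if we replace a suitable one of
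the elements by $\phi$. So $W$ vanishes at $x$ to order at least $J/2$. The norm
of $Q^{S'}W$ from $\IZ[\vartheta,t,\psi]$ to $\IZ[t]$ is a non-zero polynomial
of size $\ll S'$, and it lies in $W\cA$. We apply Lemma \ref{lem:mult} to it
at $t(x)$.
\end{proof}

We also need a version of Eisenstein's Theorem.

\begin{lemma}\label{lem:eisenstein}
If $Q(x)\ne0$, there are $r_\sigma\in(0,1]$ with
$\sum^*_\sigma\log(1/r_\sigma)\ll h^+(x)$ such that the coefficient of
$\tau^\iota$ in each $f_i/x_i$ has absolute value at most
$r_\sigma^{-|\iota|}$ under $\sigma$.
\end{lemma}
\begin{proof}
For $z=f_i/x_i-1$ the equation $\Psi_i(f_i)=0$ takes the form
$z=\sum a_{\iota j}\tau^\iota z^j$. This is a finite sum over
$2|\iota|+j\ge2$, and the $a_{\iota j}$ are values at $x$ of fixed elements of
$\cA$. Let $\Gamma_\sigma$ be the maximum of $1$ and all
$|\sigma(a_{\iota j})|$ for all $i$. Then
$\sum^*_\sigma\log\Gamma_\sigma\ll h^+(x)$. Rescale $z$ and $\tau$ by factors of
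absolute value $\Gamma_\sigma$ and $\Gamma_\sigma^2$, respectively. All
coefficients of the equation now have absolute value at most $1$. So we can take
$r_\sigma=\Gamma_\sigma^{-2}$ if $p<\infty$. If $p=\infty$, a fixed positive
multiple of this value will do, by the method of majorants.
\end{proof}

\section{Bounded Relations}

From now on $X$ lies in no proper coset. Given a second variety
$Y\subset\IG_m^N$ with coordinate functions $\eta_i$, we consider the functions
$w_i=f_i/\eta_i$ on $X\times Y$. The following lemma serves to handle degenerate
$X$. Its first half is the classical argument for the generic finiteness of the
Gauss map.

\begin{lemma}\label{lem:quotient}
There is a finite set $\Pi$ of surjective homomorphisms
$\pi:\IG_m^N\to\IG_m^{N_\pi}$, containing the identity and depending only on
$X$, with the following property. If $w_1,\ldots,w_N$ are algebraically
dependent on $X\times Y$, then for some $\pi\in\Pi$ the field
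$\IQbar(\pi(f),\pi(\eta))$ is algebraic over $\IQbar(\pi(w))$ and has
transcendence degree less than $N_\pi$.
\end{lemma}
\begin{proof}
Let $K=\IQbar(X\times Y)$. Let $\cN$ and $\cN_X$ be the subspaces of $K^N$ of
linear relations in $\Omega_{K/\IQbar}$ among the $dw_i/w_i$ and among the
$df_i/f_i$, respectively. Differentials on $X$ are independent of those on $Y$,
so $0\ne\cN\subset\cN_X$. Let $\Lambda_0\subset\IZ^N$ be the smallest primitive
subgroup with $\cN\subset\Lambda_0\otimes K$, and let $K_0$ be the algebraic
closure of $\IQbar(w^m;\,m\in\Lambda_0)$ in $K$.

The space $\cN$ is the kernel of the map
$\Lambda_0\otimes K\to\Omega_{K_0/\IQbar}\otimes_{K_0}K$ given by
$m\mapsto dw^m/w^m$. So it has a basis with entries in $K_0$. Write a basis
vector as $\sum_ja_jm_j$ with $m_j\in\IZ^N$ and with $a_j\in K_0$ linearly
independent over $\IQ$. Then $\sum_ja_j\,df^{m_j}/f^{m_j}=0$ in
$\Omega_{K/K_0}$. By Ax's lemma on logarithmic differentials \cite{Ax}, such a
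relation forces all $f^{m_j}$ to lie in $K_0$. The $m_j$ arising from all basis
vectors span $\Lambda_0\otimes\IQ$. Hence $f^m\in K_0$ for all $m\in\Lambda_0$.

Let $\Lambda$ consist of the $m\in\IZ^N$ for which $f^m$ is algebraic over
$\IQbar(f^{m'};\,m'\in\Lambda_0)$, and define $\pi$ by a basis of $\Lambda$. The
coordinates of $\pi(f)$ lie in $K_0$, and those of $\pi(w)$ are algebraically
dependent as $0\ne\cN\subset\Lambda\otimes K$. So $\pi$ has the stated property.
It remains to confine $\Lambda$ to a finite set. If $X$ is a curve, then simply
$\Lambda=\IZ^N$.

The defect of a complex subvariety $Z\subset X$ is its codimension in the
smallest coset containing it. One calls $Z$ geodesic optimal if every larger
subvariety of $X$ has larger defect. The smallest cosets containing geodesic
optimal subvarieties are translates of finitely many subtori, see \cite{Poizat}
or \cite[Theorem 9.3]{BD}.

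Let $\xi\in X(\IC)$ be generic over $\IQbar$. For a primitive
$\Lambda'\subset\IZ^N$ let $Z(\Lambda')$ be the component through $\xi$ of the
subset of $X$ where $f^m=\xi^m$ for all $m\in\Lambda'$. Its codimension in the
coset defined by these equations is $N-d-\dim(\cN_X\cap\Lambda'\otimes K)$. The
characters constant on $Z(\Lambda)$ are exactly those in $\Lambda$. Suppose
$Z(\Lambda)\subsetneq Z'\subset X$, and let $\Lambda'\subset\Lambda$ consist of
the characters constant on $Z'$. Then $Z'\subset Z(\Lambda')$. Since
$Z(\Lambda_0)=Z(\Lambda)$ we have $\Lambda_0\not\subset\Lambda'$, that is,
$\cN\not\subset\Lambda'\otimes K$. So $\cN_X\cap\Lambda'\otimes K$ is smaller
than $\cN_X\cap\Lambda\otimes K$, and $Z'$ has larger defect than $Z(\Lambda)$.
Thus $Z(\Lambda)$ is geodesic optimal, as required.
\end{proof}

Let $x\in X(\IQbar)$ and $y=x^n$. Let $b\in\IQbar^u$ be a tuple with
$b_1=\vartheta$. It will later contain the coefficients of equations for $V$.

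We fix positive integers $\lambda_1,\lambda_2,\lambda_3,\lambda_4$, each large
in terms of $X$, $u$, and its predecessors. The integer $k$ is large in terms of
all of these. The choices are made to serve all the varieties
$\overline{\pi(X)}$, $\pi\in\Pi$, at once. Implied constants depend only on $X$
and $u$. The letter $c$ denotes positive constants, not always the same, that
depend \emph{only on $N$ and $\lambda_1$}.

A polynomial over $\IQbar$ is \emph{$\kappa$-bounded} if it equals
$\widetilde P(Z,b)$, where $\widetilde P$ is a polynomial over $\IZ$ of total
degree at most $\kappa$ and length at most $\exp(\kappa n)$. A resultant of a
$\kappa$-bounded and a $\kappa'$-bounded polynomial is $2\kappa\kappa'$-bounded.
We call a variety $Y\subset\IG_m^N$ through $y$ a \emph{locus} of $y$ if the
following hold.
\begin{enumerate}
\item[(L1)] Every $k^{\lambda_3}$-bounded polynomial that vanishes at $y$
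vanishes on $Y$.
\item[(L2)] Every algebraically dependent set of coordinate functions on $Y$
satisfies a non-zero $k$-bounded relation.
\end{enumerate}

\begin{lemma}\label{lem:locus}
There is $\lambda_5$, depending only on $X$ and $\lambda_3$, with the following
property. For every large integer $k_0$ there are $k\in[k_0,k_0^{\lambda_5}]$
and a variety $Y$ such that $\overline{\pi(Y)}$ is a locus of $\pi(y)$ for all
$\pi\in\Pi$.
\end{lemma}
\begin{proof}
It suffices to find a locus $Y^*$ of the concatenation
$y^*=(\pi(y))_{\pi\in\Pi}\in\IG_m^{N^*}$. Indeed, by (L1) the binomial equations
that relate the blocks hold on $Y^*$, and both properties pass to coordinate
projections.

Call a set of indices $\kappa$-dependent if the corresponding coordinates of
$y^*$ satisfy a non-zero $\kappa$-bounded relation. There are $2^{N^*}$ sets of
indices. So for some $k=k_0^{(2\lambda_3)^j}$ with $j\le2^{N^*}$, every
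$k^{2\lambda_3}$-dependent set is $k$-dependent. Let $I$ be a $k$-independent
set of largest cardinality. For $i\notin I$ there is a non-zero $k$-bounded
$P_i(Z_I,Z_i)$ vanishing at $y^*$. Its leading coefficient with respect to $Z_i$
does not vanish at $y^*$. Let $Y^*$ be a component through $y^*$ of the common
zeros of the $P_i$. It has dimension at least $\#I$, and all coordinates on it
are algebraic over the $Z_I$. So the $Z_I$ form a transcendence basis.

Let $B$ be $k^{\lambda_3}$-bounded with $B(y^*)=0$. Starting from $T-B$ we take
successive resultants with the $P_i$. We obtain a non-zero
$k^{2\lambda_3}$-bounded polynomial $R(Z_I,T)$ such that $R(Z_I,B)=0$ on $Y^*$.
If $B$ did not vanish on $Y^*$, we could divide $R$ by a power of $T$ and assume
$R(Z_I,0)\ne0$. But $R(Z_I,0)$ vanishes at $y^*$, contrary to the choice of $I$
and $k$. This proves (L1).

Now let $I'$ be $k$-independent and maximal for inclusion. As above, and by
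(L1), all coordinates on $Y^*$ are algebraic over the $Z_{I'}$. Since
$\#I'\le\#I=\dim Y^*$, these form a transcendence basis. So every set that is
algebraically dependent on $Y^*$ is $k$-dependent, and (L2) follows from (L1).
\end{proof}

\section{Auxiliary Polynomials}

In this section and the next, $Y$ is a locus of $y$ and
\begin{equation}\label{eq:standing}
\omega(x)\ge k^{\lambda_4},\qquad n\ge k^{\lambda_4}h^+(b).
\end{equation}
In particular $Q(x)\ne0$. We set
\[M=\lfloor n/k^{\lambda_1}\rfloor,\qquad L=k^{\lambda_2},\qquad
J=\lfloor M/L\rfloor .\]
As $\lambda_4$ is chosen last, $J$ exceeds the product of $h^+(b)+\log n$ with
any of the fixed powers of $L$ that occur below.

We treat $b$ by a variant of Steinmetz's device for moving targets. Fix a
monomial order in $u$ variables that refines the degree. Let $\cB_s$ be the set
of monomials of degree at most $s$ whose value at $b$ is not a $\IQ$-linear
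combination of the values of smaller monomials. We identify these monomials with
their values. They form a basis of the $\IQ$-span of all monomials in $b$ of
degree at most $s$. A divisor of a monomial in $\cB_s$ lies in $\cB_s$. So
halving exponents and rounding down shows
\begin{equation}\label{eq:doubling}
\#\cB_{2s}\le2^u\#\cB_s .
\end{equation}

Put $\cB=\cB_{L^2}$. For $D\subset\{1,\ldots,N\}$ let $\cP(D)$ be the group of
polynomials
\[
A(T,W)=\sum_{\beta\in\cB}\ \sum_{i\in[0,M)^d}\ \sum_{m\in[0,L)^D}
a_{\beta im}\,\beta\,T^iW^m,\qquad a_{\beta im}\in\IZ .
\]
It is free of rank $\nu=\#\cB\,M^dL^{\#D}$, and $\log\nu\le M$. We write
$|A|=\max|a_{\beta im}|$. For $z\in\IG_m^N(\IQbar)$ we consider the function
\[A_z=A(t,f_1^n/z_1,\ldots,f_N^n/z_N)\]
on $X$.

\begin{lemma}\label{lem:taylor}
\begin{enumerate}
\item[(i)] If $A\in\cP(D)$ satisfies $\log|A|\le Ln$ and $A_y\ne0$, then $A_y$
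has a non-zero Taylor coefficient at $x$ of order at most $J$.
\item[(ii)] There are $\Xi_\sigma\ge1$ with
$\sum^*_\sigma\log\Xi_\sigma\ll Mh^+(x)$ that bound, under $\sigma$, the Taylor
coefficients at $x$ of order at most $J$ of all the functions
$\beta t^if^{nm}y^{-m}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $A_y$ is a linear combination of the at most $(L^2+1)^uL^N$
elements $\sum_ia_{\beta im}t^if^{nm}$ of $\cA$, which have size $\ll Ln$. If
(i) failed, Lemma \ref{lem:zero} would bound $\omega(x)$ by a power of $k$ whose
exponent is independent of $\lambda_4$. This contradicts (\ref{eq:standing}).

Each function in (ii) is $\beta t(x)^i$ times a product of at most $2NLn$ of the
series in Lemma \ref{lem:eisenstein}. For $p<\infty$ we can therefore take
\[\Xi_\sigma=\max_j\{1,|\sigma(b_j)|\}^{L^2}\,
\max_j\{1,|\sigma(x_j)|\}^{dM}\,r_\sigma^{-J}.\]
For $p=\infty$ each series is majorized by $\prod_j(1-\tau_j/r_\sigma)^{-1}$. We
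evaluate at $\tau_j=\theta r_\sigma$ with $\theta=M/(Ln)$. This shows that it
suffices to insert the factor $\theta^{-J}(1-\theta)^{-2dNLn}$, whose logarithm
is $\ll M$.
\end{proof}

We call a set $E\subset\IG_m^N(\IQbar)$ \emph{$r$-triangular} if there are an
invertible matrix $U$, a set $I$ of $r$ indices, and $k$-bounded polynomials
$P_i(Z_I,Z_i)$ for $i\notin I$ with the following properties. The entries of
$U^{-1}$ are among $0,1,b_1,\ldots,b_u$. Each $P_i$ vanishes on $UE$, and its
leading coefficient with respect to $Z_i$ has no zero on $UE$. By (L1) and (L2)
the set $\{y\}$ is $(\dim Y)$-triangular, with $U$ the identity.

\begin{lemma}\label{lem:rank}
Let $E$ be $r$-triangular. There are linear forms in the $a_{\beta im}$, of
projective height at most $k^cLn$, whose vanishing implies $A_z=0$ for all
$z\in E$. Their rational zeros form a subspace of codimension at most
$k^c\#\cB\,M^dL^{d+r}$. For any index $l$, the same holds for the equations
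$\sum_{0\le j<L}f_l^{nj}A^{(j)}_z=0$ in $L$ unknown polynomials
$A^{(j)}\in\cP(D)$.
\end{lemma}
\begin{proof}
Express $(z_1\cdots z_N)^Lz^{-m}$ as a polynomial in $Z=Uz$. Multiply it by the
$NL$-th powers of the leading coefficients of the $P_i$ and divide with
remainder by the $P_i$. This takes at most $N^2L$ steps, each of which raises
the degree by at most $k$ and the logarithm of the length by at most $kn$. The
remainder is thus $3N^2kL$-bounded and has degree less than $k$ in each $Z_i$
with $i\notin I$. Hence there are at most $k^cL^r$ functions $e_s$ on $E$,
independent of $m$, such that
\[z^{-m}=\sum_s\gamma_{ms}e_s(z)\quad\text{for all }z\in E,\]
where the $\gamma_{ms}$ are $3N^2kL$-bounded constants.

So it suffices to require $\sum a_{\beta im}\beta\gamma_{ms}t^if^{nm}=0$ for
every $s$. We expand the $t^if^{nm}$ as in (\ref{eq:expand}) with a common
$S\ll Ln$. For each $s$ this gives $\ll(Ln)^d\le k^cL^dM^d$ linear forms of
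height at most $k^cLn$. Their coefficients lie in the $\IQ$-span of
$\cB_{2L^2}$. By (\ref{eq:doubling}), each form imposes at most $2^u\#\cB$
conditions over $\IQ$. The last assertion follows in the same way, since
$f_l^{nj}t^if^{nm}$ also has size $\ll Ln$.
\end{proof}

\section{Non-vanishing}

\begin{lemma}\label{lem:norelation}
Let $A\in\cP(D)$ be non-zero. Then $A_y\ne0$ in each of the following cases.
\begin{enumerate}
\item[(i)] The $w_i$ with $i\in D$ are algebraically independent and
$\log|A|\le Ln$.
\item[(ii)] The $w_i$ with $i\in D$ contain a transcendence basis of
$\IQbar(X\times Y)$, we have $\#D=d+\dim Y+1$, and $\log|A|\le M$.
\end{enumerate}
\end{lemma}
\begin{proof}
This proof determines $\lambda_1$, and in it $c$ depends on $N$ alone. Suppose
$A_y=0$. If we expand $(z_1\cdots z_N)^LA_z$ by means of (\ref{eq:expand}), the
coefficients are $k^{\lambda_3}$-bounded polynomials in $z$. They vanish at $y$
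and hence on $Y$. Writing $A=\sum_mA_m(T)W^m$ we get
\begin{equation}\label{eq:onY}
\sum_mA_m(t(\xi))\,\xi^{nm}\eta^{-m}=0\ \text{ in }\IQbar(Y)
\quad\text{for all }\xi\in X(\IQbar).
\end{equation}

We first pass to an initial form of this identity. Let $K$ be the field
generated over $\IQbar$ by the $f_i$ and $\eta_i$ with $i\in D$. Choose a
transcendence basis of $K$ among the $w_i$ and $\eta_i$ with $i\in D$ that
contains as many $w_i$ as possible. Let $v$ be a real valuation of $K$, trivial
on $\IQbar$, whose values on this basis are linearly independent over $\IQ$. Its
residue field is $\IQbar$. Recall that elements with linearly independent values
are algebraically independent. The $v(f_i)$ and $v(\eta_i)$ together span a
space whose dimension is the transcendence degree of $K$, and this is the sum of
the transcendence degrees of the $f_i$ and of the $\eta_i$. So if $I\subset D$
indexes a basis of the $\IQ$-span of the $v(\eta_i)$, then every $\eta_i$ with
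$i\in D$ is algebraic over $\IQbar(\eta_I)$.

Let $\Lambda=\{m\in\IZ^D;\ v(\eta^m)=0\}$, a group of rank $s=\#D-\#I$. For
$m\in\Lambda$ let $\alpha(m)\in\IQbar^\times$ be the residue of $\eta^m$. For
$i\in D\smallsetminus I$ let $m_i$ generate $\Lambda\cap\IZ^{I\cup\{i\}}$. By
(L2) there is a non-zero $k$-bounded relation $P_i(\eta_I,\eta_i)=0$. It has at
least two terms of least value, and their exponents differ by multiples of
$m_i$. So the entries of $m_i$ are at most $k$ in modulus. Taking residues and
using (\ref{eq:root}) gives $h(\alpha(m_i))\le\hpr(P_i)+\log2\ll kn$.

The $m_i$ generate a subgroup of finite index in $\Lambda$. So $\Lambda$ has a
basis $\mu_1,\ldots,\mu_s$ made of linear combinations of the $m_i$ with
rational coefficients in $[0,1]$. Choose $\gamma_j$ with
$\gamma_j^n=\alpha(\mu_j)$ and put $g_j=f^{\mu_j}/\gamma_j$. Then
\begin{equation}\label{eq:mu}
|\mu_j|\ll k\quad\text{and}\quad h(\gamma_j)\ll k .
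\end{equation}
Among the $m$ with $A_m\ne0$ pick one with $v(\eta^m)$ maximal. Multiply
(\ref{eq:onY}) by $\xi^{-nm}\eta^m$ and take residues. The result is an identity
\begin{equation}\label{eq:initial}
A^*(t,g_1^n,\ldots,g_s^n)=0\quad\text{on }X.
\end{equation}
Here $A^*\ne0$ is a Laurent polynomial in the last $s$ variables whose non-zero
coefficients are among the $A_m(T)$.

We have $v(g_j)=v(w^{\mu_j})$. In case (i) these values are linearly
independent, so $g_1,\ldots,g_s$ are algebraically independent. In case (ii) we
have $s=d+1$, and the kernel of $m\mapsto v(w^m)$ on $\IZ^D$ has rank $1$. So
after renumbering, $g_1,\ldots,g_d$ are algebraically independent.

We claim that no identity of the shape (\ref{eq:initial}) holds among
algebraically independent $g_j$. This will prove (i). After adjoining some of
the $f_i$ we may assume that $g=(g_1,\ldots,g_d):X\to\IG_m^d$ is dominant. For
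$z\in\IG_m^d(\IQbar)$ outside a proper closed subset, $A^*(T,z^n)\neq0$ and all
$n^d$ points $z'$ with $z'^n=z^n$ lie in $g(X)$. They then lie in the image of
the zero set of $A^*(t,z^n)$ on $X$. By B\'ezout's Theorem and (\ref{eq:mu}),
this image is contained in a hypersurface of degree at most $k^cM$. But a
non-zero polynomial that vanishes on an $n\times\cdots\times n$ grid has degree
at least $n$. This is a contradiction if $\lambda_1>c$.

We turn to (ii). The points $\xi\in X(\IQbar)$ at which $g_1,\ldots,g_d$ are
roots of unity are Zariski dense, and we are free to discard those in a proper
closed subset. Each $f_i$ satisfies a non-zero polynomial relation with
$f^{\mu_1},\ldots,f^{\mu_d}$ over $\IZ$ of size at most $k^c$. Indeed, with
partial degrees less than $\kappa=k^{d+1}$ there are $\kappa^{d+1}$ unknowns,
while (\ref{eq:expand}) gives $\ll(k\kappa)^d$ equations over $\IZ$ of height
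$\ll k\kappa$. So Lemma \ref{lem:siegel} applies. From (\ref{eq:root}) and
(\ref{eq:mu}) we deduce $h(\xi)\le k^c$.

By the claim, the coefficients of $A^*$ with respect to its last variable do not
all vanish on $X$ when evaluated at $(t,g_1^n,\ldots,g_d^n)$. So we may assume
that $g_{d+1}(\xi)^n$ is a root of a non-zero polynomial of projective height at
most
\[\log(\nu|A|)+uL^2h(b)+dMh(\xi)\le k^cM .\]
Hence $h(g_{d+1}(\xi))\le k^{c-\lambda_1}$. The closure of the image of
$(g_1,\ldots,g_{d+1})$ is a hypersurface in $\IG_m^{d+1}$ of degree at most
$k^c$. It lies in no proper coset because $X$ does not. We have found a Zariski
dense set of points on it of height at most $k^{c-\lambda_1}$. This contradicts
Theorem \ref{thm:AD} if $\lambda_1$ is large.
\end{proof}

\begin{lemma}\label{lem:dimension}
If $\IQbar(X\times Y)$ is algebraic over $\IQbar(w)$, then $d+\dim Y=N$.
\end{lemma}
\begin{proof}
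Let the $w_i$ with $i\in D$ form a transcendence basis, so $\#D=d+\dim Y$. We
first bound the height of $x$. Choose $l$ with $h(x_l)=h(x)$. We apply Lemma
\ref{lem:rank} to $E=\{y\}$ and then Lemma \ref{lem:siegel} with
$\varrho=k^c/L$. This gives $A^{(0)},\ldots,A^{(L-1)}\in\cP(D)$, not all zero,
such that
\[\sum_jf_l^{nj}A_y^{(j)}=0\quad\text{and}\quad\log|A^{(j)}|\le k^cn\le Ln .\]
By Lemma \ref{lem:norelation}(i), not all $A^{(j)}_y$ vanish. Take a monomial in
$\tau$ of least degree that occurs in one of their Taylor series, and let
$\gamma_j$ be its coefficient in $A_y^{(j)}$. Then $\sum_j\gamma_jx_l^{nj}=0$.
The monomial has degree at most $J$ by Lemma \ref{lem:taylor}(i). So part (ii)
of that lemma and (\ref{eq:root}) give $nh(x)\le k^cn+O(Mh^+(x))$. As
$M\le n/k$, we conclude that
\[h^+(x)\le k^c .\]

Suppose that $\#D<N$ and enlarge $D$ by one index. Consider the Taylor
coefficients of $A_y$ of order at most $J$ as linear forms in $A\in\cP(D)$.
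Their heights are $\ll Mh^+(x)$, hence at most $k^cn$. They vanish whenever
$A_y=0$. So by Lemma \ref{lem:rank} their rational zeros form a subspace of
codimension at most $k^c\nu/L$. Lemma \ref{lem:siegel} yields a common zero
$A\ne0$ with $\log|A|\le k^cn/L$. This is at most $M$, since $c$ does not depend
on $\lambda_2$. Now Lemma \ref{lem:taylor}(i) shows $A_y=0$, which contradicts
Lemma \ref{lem:norelation}(ii).
\end{proof}

\begin{proposition}\label{prop:nonzero}
Let $k$ and $Y$ be as in Lemma \ref{lem:locus}. Suppose that
(\ref{eq:standing}) holds for the point $\pi(x)$ of $\overline{\pi(X)}$, for
every $\pi\in\Pi$. If $A\in\cP(\{1,\ldots,N\})$ is non-zero and
$\log|A|\le Ln$, then $A_y$ has a non-zero Taylor coefficient at $x$ of order at
most $J$.
\end{proposition}
\begin{proof}
Suppose that $w_1,\ldots,w_N$ are algebraically dependent, and take $\pi$ from
Lemma \ref{lem:quotient}. Then $\overline{\pi(X)}$, which lies in no proper
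coset, and the locus $\overline{\pi(Y)}$ of $\pi(x)^n$ violate Lemma
\ref{lem:dimension}. So the $w_i$ are algebraically independent, and we conclude
by Lemmas \ref{lem:norelation}(i) and \ref{lem:taylor}(i).
\end{proof}

\section{Proof of the Theorems}

\begin{proof}[Proof of Theorem \ref{thm:sec}]
Implied constants may now depend on $\Delta$. Let $r=\dim V$ and
$s=N-d-r\ge1$. We view the Chow form ${\rm Ch}$ of $V$ as a function of $r+1$
affine linear forms. Choose an invertible integer matrix $U$ with entries
$\ll1$ whose rows $\ell_1,\ldots,\ell_N$ satisfy
${\rm Ch}(1,\ell_1,\ldots,\ell_r)\ne0$. For $i>r$ the polynomial
\[P_i(Z)={\rm Ch}(Z_i-\ell_i,\ell_1-Z_1,\ldots,\ell_r-Z_r)/
{\rm Ch}(1,\ell_1,\ldots,\ell_r)\]
is monic in $Z_i$ and vanishes on $UV$. Let $b$ consist of $\vartheta$, the
entries of $U^{-1}$, and the coefficients of the $P_i$. Then $u\ll1$ and
$h^+(b)\ll1+h(V)\ll n/\Theta$, and $V$ is $r$-triangular for large $k$.

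We apply Lemma \ref{lem:locus} with
$k_0=\lfloor\Theta^{1/(2\lambda_4\lambda_5)}\rfloor$. Then $k\ge\Theta^\delta$
for a fixed $\delta>0$, and $k^{\lambda_4}\le\Theta^{1/2}$. Composing
polynomials with $\pi$ shows $\omega(\pi(x))\gg\omega(x)$. So the hypothesis of
Proposition \ref{prop:nonzero} holds if $\Theta_0$ is large. Let
$\cK\subset\IQ^\nu$ be the subspace given by Lemma \ref{lem:rank} for $E=V$ and
$D=\{1,\ldots,N\}$. Its codimension $R$ is at most $k^cL^{-s}\nu$.

Let $A\in\cP(D)$ be non-zero with $\log|A|\le Ln$ and coefficient vector $a$.
Let $\rho_p$ be the distance in the maximum norm from $a$ to $\cK\otimes\IQ_p$,
where $\IQ_\infty=\IR$. We claim that
\begin{equation}\label{eq:key}
\Sum\log^+\frac1{\max\{\dist(\sigma(y),V_\sigma),\rho_p\}}
\le\log|A|+O(Mh^+(x)).
\end{equation}
By Proposition \ref{prop:nonzero}, some monomial in $\tau$ of degree at most $J$
occurs in $A_y$. Let $\gamma_{\beta im}$ be its coefficient in
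$\beta t^if^{nm}y^{-m}$. Its coefficient in $A_z$ is
\[\Phi(a,z)=\sum a_{\beta im}\gamma_{\beta im}(y/z)^m .\]
Thus $\Phi(a,y)\ne0$, whereas the conjugate $\Phi_\sigma$ vanishes on
$(\cK\otimes\IQ_p)\times V_\sigma(\IC_p)$. Put $G_\infty=2^{NL}\nu|A|$ and
$G_p=1$ for $p<\infty$. Lemma \ref{lem:taylor}(ii) gives
$|\sigma(\Phi(a,y))|\le G_p\Xi_\sigma$. If $z\in V_\sigma(\IC_p)$ and
$\varepsilon=\max_i|\sigma(y_i)/z_i-1|\le1$, it also gives
\[|\Phi_\sigma(a,z)|\le G_p\Xi_\sigma\rho_p\quad\text{and}\quad
|\sigma(\Phi(a,y))-\Phi_\sigma(a,z)|\le G_p\Xi_\sigma\varepsilon .\]
Therefore
\[|\sigma(\Phi(a,y))|\le G_p\Xi_\sigma
\min\bigl\{1,\max\{\dist(\sigma(y),V_\sigma),\rho_p\}\bigr\},\]
with an extra factor $2$ if $p=\infty$. The product formula yields
(\ref{eq:key}).

By Lemma \ref{lem:siegel} we can take $a\in\cK$ with
$\log|A|\le k^cL^{1-s}n$. Then all $\rho_p$ vanish and
\begin{equation}\label{eq:full}
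h_V(y)\le k^cL^{1-s}n+O(Mh^+(x)).
\end{equation}
We have $M\le n/k^2$ and $k^{c+2}\le L\le\Theta$. So (\ref{eq:full}) proves (ii)
and the first inequality in (i). In particular $y\notin V$.

For the second inequality in (i), set $B=\lceil(5q^2)^{2R/\nu}\rceil$. The group
$\IZ^\nu/(\cK\cap\IZ^\nu)$ has $q^R$ classes modulo $q$. The ball of radius $B$
in the normed space $\IR^\nu/(\cK\otimes\IR)$ is covered by $(5Bq)^R$ balls of
radius $1/(2q)$. Since $(5Bq^2)^R<(B+1)^\nu$, two integer points of $[0,B]^\nu$
share a class and a ball. Their difference $a\ne0$ satisfies
$\rho_\infty\le1/q$ and $\rho_p\le|q|_p$ for all primes $p$. Moreover,
$\log|A|\le\log B\le2+(\log q)/k$. We obtain
\[h_V(y;q)\le(\log q)/k+O(Mh^+(x)),\]
from (\ref{eq:key}) if $\log B\le Ln$ and from (\ref{eq:full}) otherwise. This
completes the proof.
\end{proof}

\begin{proof}[Proof of the Corollary]
We use induction on $\dim X$. There is nothing to prove if $X$ lies in a proper
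coset, for example if it is a point. Otherwise $h^+(x)\ll h(x)$ outside a proper
closed subset of $X$, by Theorem \ref{thm:AD}. So Theorem \ref{thm:sec}(ii) with
a large fixed $\Theta$ gives the inequality outside a proper closed subset. We
apply the induction hypothesis to its components.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $C$ lies in no proper coset. Such cosets meet $C$ in finite
sets, so (ii) is the Corollary with $X=V=C$. For (i), let $q$ be the least power
of $p$, or of $2$ if $p=\infty$, with $\log q\ge nh(x)$. If the conclusion of
(i) fails, then $h_C(x^n;q)\ge\epsilon^2nh(x)$. But outside a finite set and for
large $n$, Theorems \ref{thm:sec}(i) and \ref{thm:AD} give
$h_C(x^n;q)\ll\Theta^{-\delta}nh(x)$. This is a contradiction for a large fixed
$\Theta$.

Next suppose that $C$ lies in a proper coset. An automorphism of $\IG_m^N$
changes heights by a bounded factor. It leaves the terms of (\ref{eq:hV}) with
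$p<\infty$ unchanged and changes the others by $O(1)$. So we may assume
$C=C'\times\{\beta\}$, where $C'$ lies in no proper coset and the coordinates of
$\beta$ are multiplicatively independent. Then $h(x)\ge h(\beta)>0$ and
\[\dist(\sigma(x)^n,C_\sigma)\ge\max_j|\sigma(\beta_j)^{n-1}-1| .\]
For fixed $p$ the right-hand side is at least $n^{-O(1)}$, by linear forms in
logarithms. This gives (i). If $\beta$ has at least two coordinates, then (ii)
follows from the theorem of Corvaja and Zannier \cite{CZ} that
$h_{\{(1,1)\}}(\beta_1^n,\beta_2^n)=o(n)$. If it has only one, there is an
integer $q\ge1$ with $\log q\ll n$ such that $q/(\beta^{n-1}-1)$ is an algebraic
integer and all complex conjugates of $1/(\beta^{n-1}-1)$ have modulus at most
$q$. For $x=(x',\beta)$ we then have $h_C(x^n)\le h_{C'}(x'^n;q)$. As
$C'\subset\IG_m^{N-1}$ and $N-1\ge3$, part (ii) follows from Theorem
\ref{thm:sec}(i).

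Finally, let $N=3$, let $C$ lie in no proper coset, and let $\Sigma$ be any
finite set. Take $\Theta_0$ from Theorem \ref{thm:sec} for $X=C$ and
$\Delta=\deg C$. We may assume that $\Sigma$ contains all $x$ with
$\omega(x)<\Theta_0$. Let $\pi$ be the projection to the first two coordinates,
and let $P=0$ define $C'=\overline{\pi(C)}$.

For all large $n$ the function $\phi_n=P(f_1^n,f_2^n)$ has a zero
$x\in C(\IQbar)\smallsetminus\Sigma$. Otherwise, its defining equation would be
a vanishing sum of functions whose zeros and poles lie in a fixed finite set.
Some minimal vanishing subsum contains two of the monomials, and their quotient
has degree at least $n$. But by Brownawell and Masser \cite{BM} this degree is
bounded in terms of the curve, the finite set, and the number of terms.

Both $\pi(x)$ and $\pi(x)^n$ lie on $C'$, so $h(\pi(x))\ll1$ by
\cite[Lemma 6]{BH}, and hence $h(x)\ll1$. For large $n$, Theorem
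\ref{thm:sec}(i) shows that $x^n$ lies on none of the finitely many lines
$\pi^{-1}(z')$ with $z'\in C'\smallsetminus\pi(C)$. Therefore
$x^n=(1,1,\gamma)z$ for some $z\in C(\IQbar)$ and $\gamma\in\IQbar^\times$. The
translate $(1,1,\gamma)C$ contains $x^n$ and has height $\ll1+h(\gamma)$. By
Theorem \ref{thm:sec}(i) this height exceeds $n/\Theta_0$, so $h(\gamma)\gg n$.
Since $\dist(\sigma(x)^n,C_\sigma)\le|\sigma(\gamma)-1|$ for every $\sigma$, we
find
\[h_C(x^n)\ge h(\gamma-1)\ge h(\gamma)-\log2\gg nh^+(x)\]
for all large $n$. The implied constant depends only on $C$, and the last
assertion of the theorem follows.
\end{proof}

\end{document}
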